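\documentclass[12pt]{article}
\usepackage[numbers]{natbib}
\usepackage{enumitem,proof,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sq}[2]{\langle #1,\, #2\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\val}[1]{\lVert #1\rVert}

\title{Dummett's Pragmatist Justification Procedure\\ Beyond Propositional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dummett's pragmatist justification procedure determines exactly first-order intuitionistic logic, once its fixed complexity restriction is replaced by the demand that justifications be well founded. I prove this in the presence of boundary rules and of further logical constants given by elimination rules. A version with unrestricted complementations determines second-order intuitionistic logic. The replacement is unavoidable: every complexity measure adequate for first-order logic computes the halting problem, and every measure adequate for propositional logic is PSPACE-hard.
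\end{abstract}

\section{Introduction}

A pragmatist theory of meaning identifies the content of a sentence by the consequences that may be drawn from it. For the logical constants, this gives priority to the elimination rules. \citet[ch.~13]{dummett} turned the idea into a criterion of validity. One prolongs an argument by eliminations until an atomic sentence is reached, and asks for a canonical argument that reaches the same sentence from the assumptions. Canonical arguments may contain non-canonical parts, their \emph{critical subarguments}, and these must be valid in turn. To escape the circle, Dummett required them to have lower degree.

\citet{prawitz07} observed that this requirement excludes correct reasoning. \citet{oliveira} proposed a finer measure of complexity, together with completeness and soundness theorems for intuitionistic logic. His treatment covers the four propositional constants, without boundary rules for atomic sentences. Dummett's procedure, however, was meant for quantifiers, boundary rules and elimination rules in general.

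Other semantics based on elimination rules have since been studied further. The base-extension semantics of \citet{sandqvist} has been extended to first-order and second-order logic \citep{gheorghiu,gp25}, and related to the validity of arguments \citep{gp22}; see also \citep{sps}. \citet{takemura} proves completeness for second-order propositional logic with atomic instantiation. These semantics, like that of \citet{psh15}, proceed by recursion on sentences and explain an assumption through what would establish it. Dummett takes reasoning from assumptions as primitive, and so faces a problem of termination which they do not. As far as I know, the adequacy of his procedure beyond propositional logic has remained open.

I settle the question in two parts. First, no decidable measure of complexity makes the procedure adequate for first-order logic (Theorem~\ref{thm:measure}). There is an obstacle already in the propositional case, and it affects Oliveira's measure (Example~\ref{ex:oliveira}). Second, no measure needs to be chosen. If we ask only that \emph{some} well-founded relation govern the appeals to critical subarguments, exactly one notion of validity results, and it is intuitionistic derivability (Theorem~\ref{thm:main}). This is the main theorem. It retains a bound on the critical subarguments used in prolonging an argument, and that bound is sharp (Example~\ref{ex:sharp}). A second characterisation needs no bound and extends to second-order logic with full comprehension (Theorem~\ref{thm:second}).

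\section{Preliminaries}

\subsection{Terminology and notation}

\paragraph{The language.}
We use a first-order language with infinitely many parameters and infinitely many propositional letters. Its \emph{standard constants} are $\wedge,\vee,\to,\bot,\forall,\exists$. It may have \emph{additional constants} $c$, each forming formulas $c\bar x(A_1,\dots,A_k)$ and binding the variables $\bar x$, if any. \emph{Terms} and \emph{sentences} may contain parameters but no free variables. A \emph{substitution} replaces parameters by terms. The letter $C$ is reserved for atomic sentences, and $\bot$ is not atomic. The \emph{degree} of a sentence counts its occurrences of logical constants. Everything below applies also to the propositional language, obtained by omitting terms and variables.

A \emph{context} is a finite set of sentences. For $\Theta=\{A_1,\dots,A_k\}$, I write $\Theta\to B$ for $A_1\to(\dots\to(A_k\to B))$. The empty disjunction is $\bot$ and the empty conjunction is $\bot\to\bot$.

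\paragraph{Arguments and sequents.}
An \emph{argument} is a finite tree of sentences built by arbitrary inferences, which may have no premisses and may discharge assumptions. Its \emph{sequent} $\sq{\Gamma}{G}$ records its undischarged assumptions and its conclusion. Every sequent belongs to an argument with a single inference. Validity will depend on the sequent alone, and I say that an argument lies in a set of sequents when its sequent does. The degree of a sequent is the greatest degree of its sentences.

\paragraph{The base.}
We fix a set of \emph{boundary rules}, each leading from finitely many atomic sentences to an atomic sentence. This \emph{base} is closed under substitution and leaves infinitely many propositional letters unmentioned. It may be empty. It may also contain reflexivity and atomic replacement for identity.

\subsection{Elimination rules and derivations}\label{sec:rules}

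A \emph{component} of $A=c\bar x(A_1,\dots,A_k)$ is one of the $A_i$ with variables put for $\bar x$. Each constant has finitely many \emph{elimination rules}, schematic in the $A_i$. A rule uses disjoint lists of variables $\bar u,\bar y,\bar z$ and specifies:
\begin{enumerate}[label=(\roman*)]
\item finitely many pairs $(\Theta_i,B_i)$, each consisting of a finite set of components and a component, in the variables $\bar u,\bar y$;
\item either a component $D$ in the variables $\bar u$ (the rule is \emph{reductive}), or finitely many finite sets $\Lambda_j$ of components in the variables $\bar u,\bar z$ (the rule is \emph{vertical}).
\end{enumerate}
An \emph{elimination} $e$ of a sentence $A$ is a rule for its main constant together with a choice of terms for $\bar u$. It licenses inferences of the respective forms
\[
\infer{D}{A & \infer*{B_i(\bar b)}{[\Theta_i(\bar b)]}}
\qquad\qquad
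\infer{E}{A & \infer*{B_i(\bar b)}{[\Theta_i(\bar b)]} & \infer*{E}{[\Lambda_j(\bar a)]}}
\]
with \emph{major premiss} $A$, a \emph{horizontal} minor premiss for each $i$, and a \emph{vertical} minor premiss for each $j$. The sentence $E$ is arbitrary. The eigenparameters $\bar b$ or $\bar a$ of a minor subargument are distinct. They do not occur in $A$, in $e$ or in the other assumptions of that subargument, and $\bar a$ does not occur in $E$. Discharge may be vacuous. The usual rules for $\wedge,\to,\forall$ are reductive. Those for $\vee,\exists,\bot$ are vertical, the last with no minor premisses.

The \emph{content} of a rule $r$ for $A$ is the sentence $r(A)=\forall\bar u\,(H\to O)$, where
\[
H=\{\forall\bar y\,(\Theta_i\to B_i)\}_i,
\qquad
O=D\quad\text{or}\quad O=\bigvee_j\exists\bar z\,\bigwedge\Lambda_j .
\]
Translations of this kind are familiar from the study of harmony \citep{psh14}. A \emph{derivation} uses the rules of intuitionistic natural deduction, the boundary rules and, for each additional constant, its elimination rules and the introduction rule
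\begin{equation}\label{eq:intro}
\text{from the contents $r(A)$ of all rules for $A$, infer $A$.}
\end{equation}
For the standard constants, \eqref{eq:intro} is $\wedge$-introduction or a repetition. I write $\Gamma\vdash G$ when $G$ has a derivation from at most $\Gamma$, and $\D$ for the set of derivable sequents. Derivability is preserved by substitutions. It is also preserved when a letter absent from the base is replaced by a sentence.

\section{Proof-theoretic validity}

\subsection{Canonical arguments and complementations}

The first definition is an inductive form of the one in \citep[\S3.1]{oliveira}, extended to the present rules. No introduction rule figures in this subsection.

\begin{definition}
An argument is \emph{canonical} if it is a single assumption, or ends with a boundary rule whose premisses have canonical subarguments, or ends with an elimination whose major premiss and vertical premisses have canonical subarguments. Its \emph{critical subarguments} are its non-canonical immediate subarguments, together with the critical subarguments of its canonical immediate subarguments.\footnote{Thus only outermost critical subarguments are counted. Nothing is lost, since each can be collapsed to a single inference.}

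Let $V$ be a set of sequents. A canonical argument is \emph{$V$-canonical} if its critical subarguments lie in $V$. I write $\Gamma\rhd_V A$ if there is a $V$-canonical argument for $A$ from at most $\Gamma$.
\end{definition}

Replacing critical subarguments by derivations shows that $\Gamma\rhd_\D A$ implies $\Gamma\vdash A$.

\begin{definition}
A \emph{$V$-complementation} of $G$, or of a sequent $\sq{\Gamma}{G}$, is a $V$-canonical argument with an atomic conclusion $C$ and a distinguished leaf $G$. The \emph{principal path} from that leaf to $C$ must pass only through major premisses and premisses of boundary rules. The other undischarged leaves form the set $\Delta$ of \emph{auxiliary assumptions}. The complementation is \emph{bounded} if its critical subarguments have lower degree than $G$. A \emph{$V$-answer} to it, for $\sq{\Gamma}{G}$, is a $V$-canonical argument for $C$ from at most $\Gamma\cup\Delta$.
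\end{definition}

The bound is modelled on Dummett's restriction. It places no limit on the degree of sentences outside the critical subarguments, and none on answers.

\begin{definition}\label{def:valid}
A set $V$ of sequents is a \emph{pragmatist notion of validity} if:
\begin{enumerate}[label=(\alph*)]
\item a sequent lies in $V$ if, and only if, each of its bounded $V$-complementations has a $V$-answer;
\item there is a well-founded relation $\prec$ such that, for each $S\in V$, these answers can be chosen with all critical subarguments $\prec S$.
\end{enumerate}
\end{definition}

Clause (a) is Dummett's criterion, and clause (b) says that it is met without circularity. His demand that answers be found effectively is recovered in Corollary~\ref{cor:prawitz}. Since $V$ occurs both negatively and positively in (a), neither existence nor uniqueness is automatic.

\begin{theorem}\label{thm:main}
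For every base and every choice of additional constants, there is exactly one pragmatist notion of validity, namely $\D$.
\end{theorem}

\subsection{Completeness}

This half extends Oliveira's method of inverting selected complementations \citep[Theorem~3.1]{oliveira}, including his use of a fresh atom.

\begin{definition}
The \emph{tests} of $G$ are defined by recursion on its degree. An atomic sentence is its own test. For compound $G$, take an elimination with parameters for $\bar u$. Assume the sentences $H$ of Section~\ref{sec:rules}, and obtain each horizontal premiss $B_i(\bar b)$ from them and $\Theta_i(\bar b)$ by $\forall$E and $\to$E. If the rule is reductive, continue with a test of $D$. If it is vertical, conclude a propositional letter $q$, obtaining the $j$th vertical premiss from $\Lambda_j(\bar a)$ and the assumption $K_j=\forall\bar z\,(\Lambda_j\to q)$.

A set $V$ is \emph{grounded} by a well-founded relation $\prec$ if, for each $S\in V$, every test of its conclusion has a $V$-answer whose critical subarguments are $\prec S$.
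\end{definition}

Tests have no critical subarguments, so they are bounded $V$-complementations for every $V$. In particular, clause (b) implies that $V$ is grounded.

\begin{lemma}\label{lem:inversion}
If $\Gamma\cup\Delta\vdash C$ for every test of $G$, with auxiliary assumptions $\Delta$ and conclusion $C$, then $\Gamma\vdash G$.
\end{lemma}
\begin{proof}
We use induction on the degree of $G$, the atomic case being immediate. Let $r$ be a rule for $G$, and choose for $\bar u$ distinct parameters foreign to $\Gamma$ and $G$. I claim that $\Gamma\cup H\vdash O$.

If $r$ is reductive, each test of $D$ extends to a test of $G$ with the further assumptions $H$. The induction hypothesis gives $\Gamma\cup H\vdash D$. If $r$ is vertical, choose $q$ foreign to $\Gamma$, $G$ and the base. Then $\Gamma\cup H\cup\{K_j\}_j\vdash q$. Replace $q$ by $O$. This leaves $\Gamma\cup H$ unchanged and turns each $K_j$ into a theorem, which proves the claim.

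Now $\to$I and $\forall$I give $\Gamma\vdash r(G)$. As $r$ was arbitrary, \eqref{eq:intro} gives $\Gamma\vdash G$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Every grounded set is included in $\D$.
\end{theorem}
\begin{proof}
We use induction along $\prec$. Let $\sq{\Gamma}{G}$ lie in the set. Each test of $G$ has an answer whose critical subarguments are derivable by the induction hypothesis. Hence $\Gamma\cup\Delta\vdash C$ for each test, and Lemma~\ref{lem:inversion} applies.
\end{proof}

\subsection{Soundness}

Normalising a complemented derivation would give an answer, but would not show that repeated appeals to critical subarguments terminate. Each of them is open to new complementations, which can duplicate parts of the derivation through vertical rules. We need the following stronger statement.

\begin{theorem}[Soundness]\label{thm:sound}
Suppose that $W$ contains every sequent all of whose bounded $\D$-complementations have $W$-answers. Then $\D\subseteq W$.
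\end{theorem}

The proof uses an algebra of contexts in the manner of Okada's semantic proof of cut elimination \citep{okada}, a technique also used in \citep{takemura}. The additional step is to truncate the interpretation at the degree of the conclusion, which lets us handle auxiliary assumptions of any degree.

Fix $W$ as in the theorem, and put
\[
[\Delta;E]=\{\Gamma:\Gamma\cup\Delta\rhd_W E\},\qquad |A|=[\emptyset;A].
\]
A set of contexts is \emph{closed} if it is an intersection of sets $[\Delta;E]$. Closed sets are upward closed under inclusion of contexts. They form a complete lattice in which meets are intersections. The join $\bigvee$ of a family is the intersection of all $[\Delta;E]$ that include its members. For closed $X$ and $Y$, let
\[
X\Rightarrow Y=\{\Gamma:\Gamma\cup\Sigma\in Y\text{ for all }\Sigma\in X\}.
\]
If $Y=\bigcap_k[\Delta_k;E_k]$, this is the closed set $\bigcap_{\Sigma\in X}\bigcap_k[\Sigma\cup\Delta_k;E_k]$. By upward closure, a closed set $Z$ satisfies $Z\cap X\subseteq Y$ exactly when $Z\subseteq X\Rightarrow Y$. So the closed sets form a complete Heyting algebra.

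A \emph{valuation} $v$ assigns closed sets to sentences. Put $v(\Gamma)=\bigcap_{A\in\Gamma}v(A)$. A sequent $\sq{\Gamma}{A}$ \emph{holds} under $v$ if $v(\Gamma\sigma)\subseteq v(A\sigma)$ for every substitution $\sigma$. For an elimination $e$, with $\bar t$ ranging over tuples of terms, put
\begin{align*}
P_v(e)&=\bigcap_{i,\bar t}\bigl(v(\Theta_i(\bar t))\Rightarrow v(B_i(\bar t))\bigr),\\
Q_v(e)&=v(D)\quad\text{or}\quad Q_v(e)=\bigvee_{j,\bar t}v(\Lambda_j(\bar t)),
\end{align*}
according as $e$ is reductive or vertical. A closed set $X$ \emph{obeys} $e$ under $v$ if $X\cap P_v(e)\subseteq Q_v(e)$.

\begin{lemma}\label{lem:step}
Consider an inference by an elimination $e$, with consequence $E$, whose minor subarguments hold under $v$. Let $\Delta$ contain their assumptions, other than those discharged by the inference. If $X$ obeys $e\sigma$ under $v$, then $X\cap v(\Delta\sigma)\subseteq v(E\sigma)$.
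\end{lemma}
\begin{proof}
For each minor subargument, alter $\sigma$ so as to send its eigenparameters to arbitrary terms $\bar t$. By the conditions on eigenparameters, the horizontal premisses give $v(\Delta\sigma)\subseteq P_v(e\sigma)$. Hence $X\cap v(\Delta\sigma)\subseteq Q_v(e\sigma)$, which settles the reductive case. In the vertical case, the vertical premisses likewise give $v(\Delta\sigma)\cap Y\subseteq v(E\sigma)$ for each member $Y$ of the family whose join is $Q_v(e\sigma)$. The claim follows by distributivity.
\end{proof}

Define a valuation by recursion on degree. For atomic $C$, let $\val{C}=|C|$. For compound $A$, let
\[
\val{A}=\bigcap_{e}\bigl(P_{\val{\cdot}}(e)\Rightarrow Q_{\val{\cdot}}(e)\bigr),
\]
where $e$ ranges over the eliminations of $A$. This is the largest closed set obeying all of them.

\begin{lemma}\label{lem:model}
Every derivable sequent holds under $\val{\cdot}$.
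\end{lemma}
\begin{proof}
We use induction on derivations. For the standard constants, the definition gives the usual clauses of a Heyting-valued model whose domain is the set of terms. So their rules preserve holding. Boundary rules do so because the base is closed under substitution and $\rhd_W$ is closed under the base. The additional eliminations are covered by Lemma~\ref{lem:step}. Finally, the usual clauses give $\val{A}=\bigcap_r\val{r(A)}$, which covers~\eqref{eq:intro}.
\end{proof}

\begin{lemma}\label{lem:key}
For every sentence $G$, we have $|G|\subseteq\val{G}$, and $\Gamma\in\val{G}$ implies $\sq{\Gamma}{G}\in W$.
\end{lemma}
\begin{proof}
We use induction on the degree $n$ of $G$. Let
\[
v(B)=\begin{cases}\val{B}&\text{if $B$ has degree less than $n$,}\\ |B|&\text{otherwise.}\end{cases}
\]
By the induction hypothesis, for sentences $B$ of every degree,
\begin{equation}\label{eq:sandwich}
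|B|\subseteq v(B),\qquad\text{and}\qquad \Sigma\in v(B)\ \text{ implies }\ \Sigma\rhd_W B\text{ or }\sq{\Sigma}{B}\in W.
\end{equation}
In particular $\Sigma\in v(\Sigma)$ for every context $\Sigma$.

\emph{Step 1: for every $A$, the set $|A|$ obeys each elimination $e$ of $A$ under $v$.}
Let $\Sigma\in|A|\cap P_v(e)$, and take fresh parameters $\bar b$. Since $\Theta_i(\bar b)\in v(\Theta_i(\bar b))$, we have $\Sigma\cup\Theta_i(\bar b)\in v(B_i(\bar b))$. By \eqref{eq:sandwich}, each horizontal premiss has an argument from at most $\Sigma\cup\Theta_i(\bar b)$ which is $W$-canonical or is a single inference lying in $W$. If $e$ is reductive, we obtain $\Sigma\rhd_W D$, and so $\Sigma\in v(D)$. If $e$ is vertical, let $[\Delta;E]$ include every $v(\Lambda_j(\bar t))$. For fresh $\bar a$, it contains the context $\Lambda_j(\bar a)$, so $\Lambda_j(\bar a)\cup\Delta\rhd_W E$ for each $j$. An inference by $e$ gives $\Sigma\cup\Delta\rhd_W E$. Thus $\Sigma$ lies in every such $[\Delta;E]$, that is, in $Q_v(e)$.

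The valuations $v$ and $\val{\cdot}$ agree on the instances of components of any sentence of degree at most $n$. Step 1 therefore gives $|G|\subseteq\val{G}$. It also follows that, under $v$, the set $\val{G}$ obeys the eliminations of $G$, and $v(A)$ obeys the eliminations of $A$ for every $A$. The latter holds by the definition of $\val{A}$ below degree $n$, and by Step 1 otherwise.

\emph{Step 2: a $\D$-canonical argument whose critical subarguments have degree less than $n$ holds under $v$.}
The critical subarguments hold by Lemma~\ref{lem:model}, since substitutions preserve degree. Now use induction on the argument. Eliminations are covered by Lemma~\ref{lem:step} with $X=v(A\sigma)$, where $A$ is the major premiss. Boundary rules are covered as before, since $v(C)=|C|$ for atomic $C$.

\emph{Step 3.} Take a bounded $\D$-complementation of $G$, with auxiliary assumptions $\Delta$ and conclusion $C$. By Step 2, the subarguments branching off its principal path hold under $v$. Going down that path, we find
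\[
\val{G}\cap v(\Delta)\subseteq v(E)
\]
for each sentence $E$ below the leaf. At an elimination, this is Lemma~\ref{lem:step}, with $X=\val{G}$ for the first inference and $X=v(A)$ for a later major premiss $A$. At a boundary rule it is immediate. For atomic $G$ the inclusion also holds at the leaf. In all cases, then, $\val{G}\cap v(\Delta)\subseteq|C|$.

If $\Gamma\in\val{G}$, the context $\Gamma\cup\Delta$ belongs to the left side, so $\Gamma\cup\Delta\rhd_W C$. Every bounded $\D$-complementation of $\sq{\Gamma}{G}$ thus has a $W$-answer, and $\sq{\Gamma}{G}\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $\Gamma\vdash G$. For each $A\in\Gamma$ we have $\Gamma\in|A|\subseteq\val{A}$. By Lemma~\ref{lem:model}, $\Gamma\in\val{G}$, and by Lemma~\ref{lem:key}, $\sq{\Gamma}{G}\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each ordinal $\alpha$, let the \emph{stage} $W_\alpha$ consist of the sequents all of whose bounded $\D$-complementations have $\bigl(\bigcup_{\beta<\alpha}W_\beta\bigr)$-answers. The stages increase and become stationary at a set $W$. Let $T\prec S$ mean that $T$ first appears at an earlier stage than $S$. This relation grounds $W$, so $W\subseteq\D$ by Theorem~\ref{thm:complete}. By Theorem~\ref{thm:sound}, $\D\subseteq W$. Hence $W=\D$, and $\D$ satisfies (a) and (b).

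Conversely, let $V$ satisfy (a) and (b). By Theorem~\ref{thm:complete}, $V\subseteq\D$, so every $V$-complementation is a $\D$-complementation. By (a), $V$ then satisfies the hypothesis of Theorem~\ref{thm:sound}, and $\D\subseteq V$.
\end{proof}

\subsection{Prawitz's objection and the bound}

\citet[note~15]{prawitz07} objected that Dummett's complementations do not allow arbitrary arguments for minor premisses, and that \emph{modus ponens} fails to preserve validity. Theorem~\ref{thm:main} removes the second defect. The first disappears as well.

\begin{corollary}\label{cor:prawitz}
A sequent lies in $\D$ if, and only if, each of its $\D$-complementations, bounded or not, has a $\D$-answer. If the language, the rules and the base are effectively given, one algorithm finds all these answers.
\end{corollary}
\begin{proof}
Let $\Gamma\vdash G$, and take a $\D$-complementation of $G$. Then $\Gamma\cup\Delta\vdash C$. Clause (a), applied to the test of $C$, gives $\Gamma\cup\Delta\rhd_\D C$. The answer is found by enumerating canonical arguments together with derivations for their critical subarguments. The converse is Lemma~\ref{lem:inversion}.
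\end{proof}

From now on the base is empty and there are no additional constants.

\begin{example}\label{ex:sharp}
In clause (b), the bound cannot be relaxed even to ``at most the degree of $G$''. Let $A$ be $p\to p$ and let $G$ be $A\vee A$. Consider the $\D$-complementation
\[
\infer{q}{G & \infer{q}{G\to q & \infer{G}{[A]}} & \infer{q}{G\to q & \infer{G}{[A]}}}
\]
Its critical subarguments have the same degree as $G$. For either of the derivable sequents $\sq{\emptyset}{G}$ and $\sq{G\to q}{G}$, an answer must lead from $G\to q$ to $q$. It therefore has one of these two sequents as a critical subargument. No well-founded relation allows this.
\end{example}

\section{Unrestricted complementations}

The \emph{second-order language} adds predicate variables and predicate parameters of every arity, including zero, with their universal and existential quantifiers. The rules are those for the first-order quantifiers, with arbitrary abstracts $\lambda\bar x.A$ in the role of terms. Substitutions may replace predicate parameters by abstracts. Tests instantiate quantifiers by parameters only, which lowers the degree. So Lemma~\ref{lem:inversion} and Theorem~\ref{thm:complete} hold with the same proofs.

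Theorem~\ref{thm:main} does not carry over as it stands. In Example~\ref{ex:sharp}, let $A$ be the theorem $\forall X(X\to X\vee X)$. Then $G$ follows from two copies of $A$ by $\forall$E and $\to$E. The complementation has no critical subarguments left, so it is bounded, and $\D$ violates (b). We can nevertheless characterise $\D$ by admitting all complementations in (a) and asking for well-foundedness on tests only.

\begin{definition}
A set $V$ of sequents is a \emph{solution} if:
\begin{enumerate}[label=(\roman*)]
\item a sequent lies in $V$ if, and only if, each of its $V$-complementations has a $V$-answer;
\item $V$ is closed under substitution and under \emph{chaining}: if it contains $\sq{\Gamma}{A}$ and $\sq{\Delta\cup\{A\}}{B}$, it contains $\sq{\Gamma\cup\Delta}{B}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:second}
In the propositional, first-order and second-order languages, $\D$ is the least solution and the only grounded solution.
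\end{theorem}
\begin{proof}
I use cut elimination: every derivable sequent has a cut-free proof in the intuitionistic sequent calculus, also at second order with full comprehension \citep{prawitz70,okada}. We take antecedents to be sets, and let left rules retain their principal sentence. Substitution and renaming of eigenparameters do not increase the height of such proofs, or of derivations.

\emph{$\D$ is grounded.} Form stages as in the proof of Theorem~\ref{thm:main}, using only tests as complementations. Their union $W$ is grounded, so $W\subseteq\D$. It has three further properties:
\begin{enumerate}[label=(\Alph*)]
\item it is closed under adding assumptions;
\item if $\Gamma\rhd_W A$, then $\sq{\Gamma}{A}\in W$;
\item if $\Gamma\rhd_W A$ and $\sq{\Sigma}{G}\in W$, then $\sq{\Gamma\cup(\Sigma\setminus\{A\})}{G}\in W$.
\end{enumerate}
Property (A) holds because answers need not use all assumptions. For (B), graft the canonical argument onto the distinguished leaf of a test. For (C), use induction on the stage of $\sq{\Sigma}{G}$. Given a test, take an answer whose critical subarguments come from earlier stages. The stages are invariant under permutations of parameters, so we may suppose that its eigenparameters avoid $\Gamma$. Graft the canonical argument for $A$ onto each undischarged leaf $A$ outside the critical subarguments. Replace each critical subargument $\sq{\Sigma'}{B}$ containing such a leaf by a single inference from $\Gamma\cup(\Sigma'\setminus\{A\})$ to $B$, discharging its other leaves as before. This inference lies in $W$ by the induction hypothesis, so we have the required answer.

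We now prove $\D\subseteq W$ by induction on the height of cut-free proofs. Initial sequents are covered by (B).
\begin{itemize}
\item In a left rule for $\wedge,\to,\forall$, the new antecedent $A$ satisfies $\Gamma\rhd_W A$. For $\to$, the other premiss of the rule supplies the minor subargument. Apply (C).
\item For a left rule for $\vee,\exists,\bot$, take a test and choose any eigenparameter foreign to it. Combine the answers for the premisses by the vertical elimination of the principal sentence.
\item For a right rule for $\wedge,\to,\forall$, a test consists of one inference followed by a test of a component. An answer for the corresponding premiss is an answer for the conclusion. For $\forall$, first substitute the parameter of the test in the premiss.
\item For a right rule for $\vee,\exists$ with premiss $\sq{\Gamma}{A}$, the assumptions of a test yield $A\to q$, directly or by $\forall$E. Apply $\to$E, with the premiss as minor subargument.
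\end{itemize}

\emph{$\D$ is a solution.} Since $\D=W$, a derivable atomic conclusion always has a $\D$-canonical argument. Condition (i) follows as in Corollary~\ref{cor:prawitz}, and (ii) is clear.

\emph{Every solution $V$ includes $\D$.} Properties (A) and (B) hold for $V$, for the same reasons. We use induction on the height of a derivation of $G$ from $\Gamma$. Assumptions are covered by (B). Otherwise, fix a $V$-complementation $\Pi$ of $G$, with auxiliary assumptions $\Delta$ and conclusion $C$.

Suppose that the derivation ends with an elimination. If it is reductive, place that inference above $\Pi$, with any minor subargument collapsed to a single inference. That subargument lies in $V$ by the induction hypothesis. If it is vertical, choose any eigenparameter foreign to $\Gamma$ and $\Pi$. The induction hypothesis gives an answer to $\Pi$ for each minor subderivation, and we use these answers as vertical premisses. Either way we obtain a $V$-complementation of the major premiss, with conclusion $C$ and auxiliary assumptions in $\Gamma\cup\Delta$. By the induction hypothesis it has an answer, and this answers $\Pi$.

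Suppose that the derivation ends with an introduction. Then $\Pi$ begins with an elimination of $G$, with some consequence $E$, and continues as a $V$-complementation of $E$. So it suffices to show $\sq{\Gamma\cup\Delta}{E}\in V$. For $\wedge$ and $\forall$, this is the induction hypothesis, applied after a substitution in the derivation in the case of $\forall$. For $G=A\to E$, the minor subargument in $\Pi$ gives $\sq{\Delta}{A}\in V$ by (A) and (B). Chain this with the premiss $\sq{\Gamma\cup\{A\}}{E}$. For $\vee$ and $\exists$, let $A$ be the premiss of the introduction. A vertical subargument in $\Pi$ gives $\sq{\Delta\cup\{A\}}{E}\in V$, by (B), substitution for any eigenparameter, and (A). Chain $\sq{\Gamma}{A}$ with this.

Finally, a grounded solution is included in $\D$ by Theorem~\ref{thm:complete}.
\end{proof}

For propositional logic, even groundedness can be dropped. I use a theorem of \citet{iemhoff}, closely related to one of \citet{skura}: intuitionistic logic is the only intermediate logic with the disjunction property in which Visser's rules are admissible. Equivalently, it is the only one such that, for all $n\geq0$, whenever $\Gamma=\{A_i\to B_i:1\leq i\leq n\}$ entails $A_{n+1}\vee A_{n+2}$, it entails $A_j$ for some $j\leq n+2$.

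\begin{corollary}
In the propositional language, $\D$ is the only solution closed under replacement of letters by sentences.
\end{corollary}
\begin{proof}
Such a solution $V$ includes $\D$. It is closed under chaining and, by the case of $\to$I above, under conditional proof. It omits $\sq{\emptyset}{p}$, since every canonical argument has an assumption. So it is the consequence relation of an intermediate logic.

Let $\sq{\Gamma}{A_{n+1}\vee A_{n+2}}\in V$ with $\Gamma$ as above. Put $\Gamma'=\Gamma\cup\{A_{n+1}\to q,\ A_{n+2}\to q\}$ for a fresh letter $q$. Then $\sq{\Gamma'}{q}\in V$, so $\Gamma'\rhd_V q$. Following major premisses upwards, we reach a member of $\Gamma'$, which is eliminated with some minor premiss $A_j$. Hence $\sq{\Gamma'}{A_j}\in V$. Replacing $q$ by $\bot\to\bot$ and chaining gives $\sq{\Gamma}{A_j}\in V$.
\end{proof}

\begin{example}\label{ex:kuroda}
This corollary fails at first order. Let $N$ consist of the parameter-free sentences $\neg\neg\forall\bar x\,(A\vee\neg A)$, and let $\K$ consist of the sequents derivable with the help of members of $N$. This is Kuroda's logic, which lies strictly between intuitionistic and classical logic. It is closed under substitution, replacement of letters and the rules of natural deduction, so Lemma~\ref{lem:inversion} holds for it. To see that it is a solution, it therefore suffices to show that $\sq{\Gamma}{C}\in\K$ implies $\Gamma\rhd_\K C$.

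First let $\sq{\Gamma}{\bot}\in\K$. Some member of $\Gamma$ is false in the one-element classical structure in which all atoms are true. Moreover, if $A$ is false there and $\Gamma\rhd_\K A$, then $\Gamma\rhd_\K\bot$. This follows by induction on the degree of $A$, for all such $\Gamma$ at once. For $\wedge,\forall,\to$, pass to a false component by elimination; any minor premiss is available because $\Gamma$ is inconsistent in $\K$. For $\vee,\exists$, add the discharged assumption, which is false, to $\Gamma$. Thus $\Gamma\rhd_\K\bot$.

Next, every $\D$-canonical argument for a sentence $E\notin N$ yields a $\K$-canonical argument for $E$ from at most its assumptions outside $N$. This is proved by induction. If the last major premiss lies in $N$, then $E$ is $\bot$ and the previous paragraph applies. Otherwise, apply the induction hypothesis to the major and vertical premisses, and obtain any horizontal premiss by a single inference in $\K$. Since derivable atomic conclusions have $\D$-canonical arguments, the claim follows.
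\end{example}

\section{Complexity measures}

If validity is to be defined by recursion on a measure of complexity, the critical subarguments on which the validity of a sequent depends must be less complex than that sequent. If the definition is also to yield intuitionistic logic, the measure must ground $\D$. Call a well-founded relation \emph{adequate} if it does so. Adequate relations exist by Theorem~\ref{thm:main}, but comparing complexities turns out to be as hard as deciding derivability.

\begin{theorem}\label{thm:measure}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In a first-order language with a constant $0$, a unary function symbol $s$ and infinitely many predicate letters of each arity, every adequate relation computes the halting problem.
\item In the propositional language, every adequate relation is PSPACE-hard under polynomial-time many-one reductions.
\end{enumerate}
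\end{theorem}
\begin{proof}
(i) Identify numbers with their numerals. There are a formula $F(x,y)$ and a classical structure $\mathfrak N$ on the natural numbers such that $F(m,n)$ is derivable if machine $m$ halts within $n$ steps, and false in $\mathfrak N$ otherwise. Indeed, take the implication from a finite Horn program for this primitive recursive relation to the atom expressing it. For a new predicate letter $P$, put
\begin{align*}
X_m&=\forall y\,\bigl(F(m,y)\to P(y)\bigr)\wedge\forall y\,\bigl(P(sy)\wedge P(sy)\to P(y)\bigr),\\
S_{m,n}&=\sq{X_m}{P(n)\wedge P(n)}.
\end{align*}
If $m$ halts, $F(m,k)$ is derivable for all large $k$, so every $S_{m,n}$ is derivable. If it does not halt, none is derivable, as we see by interpreting $P$ as empty in $\mathfrak N$.

Suppose that $m$ halts, but not within $n$ steps, and let $\prec$ be adequate. A test of $P(n)\wedge P(n)$ has an answer from $X_m$ to $P(n)$ whose critical subarguments are derivable and $\prec S_{m,n}$. A canonical argument from $X_m$ can conclude only $X_m$, its two conjuncts, their instances and atoms $P(t)$. So the answer ends with $\to$E, and its minor premiss is $F(m,n)$ or $P(n+1)\wedge P(n+1)$. In either case the minor subargument is critical and depends on at most $X_m$. The first sentence does not follow from $X_m$, as we see by interpreting $P$ as universal in $\mathfrak N$. The second is not derivable without assumptions. Hence
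\[
S_{m,n+1}\prec S_{m,n}.
\]

Now, given any $m$, search for an $n$ with $S_{m,n+1}\not\prec S_{m,n}$. There is one by well-foundedness. By what was just shown, $m$ halts if, and only if, it halts within $n$ steps.

(ii) Intuitionistic propositional provability is PSPACE-complete \citep{statman}, and PSPACE is closed under complement. Let $L$ be in PSPACE. From a word $w$ we can compute in polynomial time sentences $A$ and $B$ such that $A$ is a theorem exactly when $w\in L$, and $B$ exactly when $w\notin L$. For new letters $p,q$, put
\[
X=(A\to p)\wedge(B\to q)\wedge(p\wedge p\to q)\wedge(q\wedge q\to p).
\]
Both $S_p=\sq{X}{p\wedge p}$ and $S_q=\sq{X}{q\wedge q}$ are derivable. Suppose $w\in L$. Then $X\nvdash B$, as we see by replacing $p$ and $q$ with $\bot\to\bot$. As in (i), a canonical argument from $X$ to $q$ ends with $\to$E, with a critical subargument for $B$ or for $p\wedge p$. Hence $S_p\prec S_q$. If $w\notin L$, then symmetrically $S_q\prec S_p$. A well-founded relation is asymmetric, so $w\in L$ if, and only if, $S_p\prec S_q$.
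\end{proof}

\begin{remark}
A decidable restriction on complementations offers no escape from (i). The only complementations of $S_{m,n}$ are its tests. If a procedure excludes them, it validates $S_{m,n}$ vacuously. If that procedure validates exactly $\D$, then $m$ halts. So the search in the proof may also stop at such an $n$ and report that $m$ halts.
\end{remark}

\begin{remark}
The bound in (i) is attained. Up to renaming of parameters and letters foreign to it, a sequent has only finitely many tests. So in the proof of Theorem~\ref{thm:second}, every derivable sequent appears at a finite stage, and the finite stages are uniformly recursively enumerable. The order of first appearance is adequate and computable from the halting problem.
\end{remark}

\begin{example}\label{ex:oliveira}
Part (ii) suggests a difficulty for the measure in the arXiv version of \citep[Definition~2.7]{oliveira}, and one can exhibit it directly. That measure first compares the collections formed by the conclusion and the negative subsentences of the assumptions. It then compares those formed by the assumptions and the negative subsentences of the conclusion. Let
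\[
X=p\wedge\bigl((p\wedge p\to q)\wedge(q\to p)\bigr).
\]
Then $X\vdash q$, and every $\D$-canonical argument from $X$ to $q$ has the critical subargument $\sq{X}{p\wedge p}$. Both $q$ and $p\wedge p$ are negative in $X$, and neither has negative subsentences. So this subargument has the same complexity as $\sq{X}{q}$ if collections are sets, and greater complexity if they are multisets. Soundness therefore fails for the measure as stated there. Theorem~\ref{thm:main} restores the intended conclusion.
\end{example}

\section{Discussion}

Dummett's restriction on degree did two jobs. It prevented a justification from presupposing itself, and it allowed this to be checked by inspecting the sentences involved. The first is indispensable at first order: without it, a logic stronger than intuitionistic logic satisfies his criterion (Example~\ref{ex:kuroda}). The second is impossible (Theorem~\ref{thm:measure}). Once the two are separated, the elimination rules determine the whole of intuitionistic predicate logic, and assumptions are never treated as placeholders for closed proofs.

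The second-order result is of a different kind from the main theorem. It takes closure under chaining and substitution as a condition on validity, whereas at first order that closure is a consequence. Impredicative instantiation can make a sentence return as a critical subargument of its own justification through eliminations alone. A pragmatist who accepts second-order quantification must therefore accept that well-foundedness holds only for a narrower class of complementations.

\end{document}
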